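\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Flo}{\mathbf{Flo}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\ev}{ev}

\title{Discrete Morse Theory and Smooth Gradient Flows}
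\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An acyclic matching on a cell complex has a \emph{discrete flow category}, which Nanda introduced as an analogue of the flow category of a smooth Morse function. We show that on every closed smooth manifold the two constructions yield exactly the same topological categories. Each acyclic matching on a smooth triangulation has the flow category of a Morse--Smale gradient, and each Morse--Smale gradient arises in this way from all sufficiently fine barycentric subdivisions of any given smooth triangulation. The isomorphisms are homeomorphisms on all compactified moduli spaces and commute strictly with composition, so they determine the flows up to topological equivalence. It follows that Morse--Smale transversality is automatic for matchings on simplicial complexes, and that the topological types of Morse--Smale gradient flows on a manifold depend only on its piecewise linear structure.
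\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is already visible in a single triangle. Let $x$ be a $2$-simplex, let $z$ be one of its vertices, and let $y_0,y_1$ be the two edges at $z$. There are three descending chains of faces from $x$ to $z$, ordered by inclusion:
\[
(x>y_0>z)\ \supset\ (x>z)\ \subset\ (x>y_1>z).
\]
The realization of this poset is a closed interval. Now draw the flow on the triangle which has a source at the center, saddles at the midpoints of the edges and sinks at the vertices. The orbits from the center to $z$ form an open interval, which is compactified by two orbits broken at the midpoints of $y_0$ and $y_1$. The two closed intervals agree, and so do the meanings of their endpoints.

In any regular CW complex $X$ the descending chains of cells, or \emph{entrance paths}, form a poset-enriched category $\Ent[X]$. Given an acyclic matching $\mu$ in the sense of discrete Morse theory \cite{forman}, Nanda \cite{nanda} inverts the matched pairs and restricts to the critical cells. The result is the \textbf{discrete flow category} $\Flo_\mu[X]$. Realizing each of its morphism posets gives a topological category, which we write $|\Flo_\mu[X]|$. On the smooth side, a \emph{Morse--Smale gradient} is the negative gradient $\xi$ of a Morse function whose stable and unstable manifolds meet transversely. Its \textbf{flow category} $\cC_\xi$ has the critical points as objects and the compactified moduli spaces of orbits as morphism spaces \cite{cjs}.

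We prove that the coincidence seen in the triangle is completely general. On a closed smooth manifold, the categories $|\Flo_\mu[X]|$ and the categories $\cC_\xi$ are the same up to isomorphism.

\subsection*{Motivation and related work}

Discrete Morse theory is built on an analogy between matchings and gradient flows, and it is natural to ask how much of a smooth flow a matching can retain. Gallais \cite{gallais} showed that the Thom--Smale chain complex of a Morse--Smale gradient comes from a matching on some triangulation, with a bijection between gradient paths and isolated orbits. Benedetti \cite{benedetti} repaired a gap in that argument and showed that the numbers of critical points of each index can be realized on an iterated barycentric subdivision of a given triangulation. He also proved a converse, for these numbers, in dimensions up to seven. These results concern the critical points and the zero-dimensional moduli spaces.

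Combinatorial candidates for the higher moduli spaces were given by Nanda \cite{nanda} and by Nanda, Tamaki and Tanaka \cite{ntt}. Both papers prove that the classifying space of a discrete flow category has the homotopy type of the underlying complex. Hem \cite{hem} showed that for simplicial complexes the morphism posets are face posets of regular CW complexes. On the smooth side, the homotopy theory of $\cC_\xi$ has recently been studied by Calle and Liu \cite{calleliu} and by Fourel \cite{fourel}, who identifies it as an $\infty$-category with a category of exit paths. To our knowledge, the higher discrete and smooth moduli spaces have not previously been identified with each other in either direction. A related question is raised in \cite{nanda}, where a matching is called \emph{Morse--Smale} if its morphism spaces are manifolds of the expected dimensions. The study of that condition is left there for future work.

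A second motivation comes from dynamics. Two flows are \emph{topologically equivalent} if a homeomorphism carries the oriented orbits of one to those of the other. Finite descriptions of Morse--Smale gradient flows up to this relation are classical on surfaces \cite{peixoto} and are available on $3$-manifolds \cite{prishlyak}. In higher dimensions they have been worked out for restricted classes of flows; see \cite{gurevich} and its references. We will see that acyclic matchings describe all such flows in every dimension, and that every matching describes one.

\subsection*{Main results and outline}

A \emph{smooth triangulation} of $M$ is a simplicial complex $K$ with a homeomorphism $|K|\to M$ that embeds each closed simplex smoothly. We write $\sd^rK$ for its $r$-th barycentric subdivision. An \emph{isomorphism} of flow categories is a functor which is an index-preserving bijection on objects and a homeomorphism on every morphism space. The index of a cell is its dimension.

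\begin{theorem}\label{thm:main}
Let $K$ be a smooth triangulation of a closed smooth manifold $M$.
\begin{enumerate}
\item For every acyclic matching $\mu$ on $K$ there is a Morse--Smale gradient $\xi$ on $M$, unique up to topological equivalence, with $\cC_\xi\cong|\Flo_\mu[K]|$.
\item For every Morse--Smale gradient $\xi$ on $M$ and every sufficiently large $r$, there is an acyclic matching $\mu$ on $\sd^rK$ with $\cC_\xi\cong|\Flo_\mu[\sd^rK]|$.
\end{enumerate}
\end{theorem}

The isomorphisms are topological. This is the natural level of generality, since the compactified moduli spaces of an arbitrary Morse--Smale gradient have no preferred smooth structure \cite{wehrheim}. The theorem has consequences on each side which make no mention of the other.

\begin{corollary}\label{cor:trans}
Every acyclic matching $\mu$ on a finite simplicial complex $K$ is Morse--Smale. That is, for distinct critical cells $c,c'$ the space $|\Flo_\mu[K](c,c')|$ is empty or a compact manifold of dimension $\dim c-\dim c'-1$. Its boundary consists exactly of the composite morphisms.
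\end{corollary}

\begin{corollary}\label{cor:pl}
If two closed smooth manifolds are PL homeomorphic, then every Morse--Smale gradient on one of them is topologically equivalent to a Morse--Smale gradient on the other.
\end{corollary}

For the first half of Theorem \ref{thm:main} we realize $\Ent[K]$ by a smooth flow. We then show that inverting a matched pair has exactly the effect of a suitably performed cancellation of two critical points. For the second half we triangulate the moduli spaces of $\xi$, use them to cut $M$ into open PL cells, and choose a matching with one critical simplex in each. The universal property of localization supplies a functor from the discrete flow category to the smooth one. We show that all its point inverses are contractible, and that such a functor can be replaced by an isomorphism.

Section \ref{sec:flow} collects the smooth background and proves two criteria for flow categories to be isomorphic. Section \ref{sec:ent} describes localization as an iterated cancellation. Sections \ref{sec:smooth} and \ref{sec:discrete} treat the two halves of Theorem \ref{thm:main}, and Section \ref{sec:calc} contains two calculations. Section \ref{sec:general} extends the theorem to regular CW decompositions and deduces Corollary \ref{cor:pl}.

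\section{Flow categories and their rigidity}\label{sec:flow}

Our categories have finitely many objects, and morphisms are composed from left to right. A non-identity morphism is \textbf{broken} if it is a composite of two non-identity morphisms, and \textbf{unbroken} otherwise. Suppose that every morphism is uniquely a composite of unbroken ones. We then say that $\gamma$ \textbf{visits} the objects in its factorization, source and target included, and write $\gamma[p,q]$ for its segment between two visited objects.

\begin{definition}\label{def:transverse}
A topological category $\cC$, with an integer $\ind p$ attached to each object $p$, is \textbf{transverse} if
\begin{enumerate}
\item $\cC(p,p)=\{1_p\}$, and every morphism is uniquely a composite of unbroken ones;
\item for $p\ne q$ the space $\cC(p,q)$ is empty or a compact topological manifold of dimension $\ind p-\ind q-1$, whose boundary is the set of broken morphisms.
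\end{enumerate}
\end{definition}

We will build isomorphisms of transverse categories by induction on $\ind p-\ind q$. By unique factorization, homeomorphisms which respect composition for all index differences less than $d$ induce homeomorphisms of boundaries for index difference $d$.

\subsection{Smooth gradient flows}

Throughout, $M$ is a closed smooth $n$-manifold. The space $\cC_\xi(p,q)$ of possibly broken orbits from $p$ to $q$ is topologized by the Hausdorff distance between their closures. Call a smooth vector field \textbf{standard} if it has the form $(\dot u,\dot v)=(u,-v)$ in a chart about each zero, every orbit tends to zeros in both time directions, and all stable and unstable manifolds meet transversely. We use the following known facts.

\begin{enumerate}
\item[(S1)] Every Morse--Smale gradient on $M$ is topologically equivalent to a standard field on $M$ (see \cite{franks}, \cite{qin} and \cite[Rmk 1.2]{wehrheim}).
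\item[(S2)] A standard field is a Morse--Smale gradient of a function $f$ with $f(p)=\ind p$ at each zero \cite{smale61}. By perturbing $f$, the zeros of any one index can be put in any order.
\item[(S3)] Standard fields are structurally stable \cite{palissmale}. So the members of a smooth path of standard fields are all topologically equivalent.
\item[(S4)] Let $\xi$ be standard, and adjoin objects $\top$ and $\bot$ which stand for a free initial point and a free final point. Thus $\cC_\xi(p,\bot)$ and $\cC_\xi(\top,p)$ compactify $W^u(p)$ and $W^s(p)$ by broken half-orbits. The space $\cC_\xi(\top,\bot)$ is the space $M\times(0,\infty)$ of orbit segments of positive duration, with broken segments added at duration $\infty$. All morphism spaces are then smooth manifolds with corners, with compact boundary consisting of the broken elements. Compositions are diffeomorphisms onto faces, and endpoint maps are smooth. The corner coordinates are $e^{-T_i}$, where $T_i$ is the time spent near the $i$-th break point \cite[\S 2]{wehrheim}.
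\end{enumerate}

In particular $\cC_\xi$ is transverse. We also record a consequence of (S4).
\begin{enumerate}
\item[(S5)] If points of $W^u(w)$ converge to $m\in W^u(p)$, then their tangent spaces contain planes converging to $T_mW^u(p)$. The same holds for stable manifolds.
\end{enumerate}
Indeed, such points accumulate in $\cC_\xi(w,\bot)$ only on $\cC_\xi(w,p)\times\{m\}$. There the image of the differential of the endpoint map contains $T_mW^u(p)$.

The reconstruction of $M$ in the next proof is the one used in \cite{cjs}.

\begin{proposition}\label{prop:complete}
Two Morse--Smale gradients are topologically equivalent if and only if their flow categories are isomorphic.
\end{proposition}

\begin{proof}
A topological equivalence clearly induces an isomorphism. For the converse, (S1) and (S2) let us assume $f(p)=\ind p$ for both fields. Sending $(\gamma,t)$ to the point of $\gamma$ at level $t$ gives a continuous surjection
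\[
\coprod_{p,q}\cC_\xi(p,q)\times[\ind q,\ind p]\longrightarrow M,
\]
which is a quotient map by compactness. Two pairs $(\gamma,t)$ and $(\gamma',t')$ have the same image exactly when $t=t'$ and $\gamma,\gamma'$ share either an object of index $t$ or an unbroken factor that crosses level $t$. So the indexed category determines both $M$ and its oriented orbits.
\end{proof}

\subsection{Simple maps}

All posets in this paper are finite. We identify $|A\times B|$ with $|A|\times|B|$ and $|A^{\rm op}|$ with $|A|$. Borrowing a term from \cite{wjr}, we call a continuous semialgebraic map of compact semialgebraic sets \textbf{simple} if all its point inverses are contractible, and in particular nonempty. By Smale's Vietoris theorem \cite{smale57}, a simple map restricts to a homotopy equivalence over every compact semialgebraic subset of its target. Hence composites of simple maps are simple. A monotone or order-reversing map of posets is simple if its realization is.

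Write $\Ch A$ for the poset of nonempty chains in $A$. A \textbf{section} of a monotone map $F:A\to B$ over a chain $b_0<\dots<b_m$ is a sequence $a_0<\dots<a_m$ with $F(a_j)=b_j$. Sections are ordered componentwise.

\begin{lemma}\label{lem:sections}
A monotone map $F:A\to B$ is simple if and only if its poset of sections over every chain is contractible. In that case $\Ch A\to\Ch B$ is also simple.
\end{lemma}

\begin{proof}
The preimage of an interior point of the simplex $b=\{b_0<\dots<b_m\}$ is a complex of products of simplices, with face poset $C_b=\{c\in\Ch A:F(c)=b\}$. Write $c_j=c\cap F^{-1}(b_j)$. Then $c\mapsto(\min c_j)_j$ is an order-reversing map from $C_b$ to the sections. Its fiber $\{c:\min c_j\ge a_j\text{ for all }j\}$ over a section $a$ is contracted by a zigzag of monotone maps: for $j=0,1,\dots,m$ in turn, insert $a_j$ and then delete the rest of $c_j$. So this map is a homotopy equivalence by Quillen's Theorem A \cite{quillen}, and the first claim follows.

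Now consider the sections $c^0\subset\dots\subset c^m$ of $\Ch A\to\Ch B$ over $b^0\subset\dots\subset b^m$. Enlarging each $c^j$ to $c^m\cap F^{-1}(b^j)$ deformation retracts them onto a copy of $C_{b^m}$.
\end{proof}

\subsection{Two criteria for isomorphism}

We need two theorems about topological manifolds, both valid in all dimensions. First, the homeomorphism group of a compact manifold is locally contractible \cite{edwardskirby}. Second, a proper cell-like map between manifolds of equal dimension without boundary can be approximated by homeomorphisms, with error bounded by any prescribed positive continuous function. The latter is classical up to dimension two (see \cite{daverman}). It is due to Armentrout \cite{armentrout} in dimension three, given the Poincar\'e conjecture \cite{morgantian}, to Quinn \cite{quinn} in dimension four, and to Siebenmann \cite{siebenmannCE} in higher dimensions. Simple maps are cell-like.

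\begin{proposition}\label{prop:rigid}
Let $\cC,\cC_1,\cC_2,\dots$ be transverse categories with the same objects and indices. Suppose there are homeomorphisms $k_i:\cC_i(p,q)\to\cC(p,q)$ such that the distance from $k_i(ab)$ to $k_i(a)k_i(b)$ tends to zero uniformly in $a,b$. Then $\cC_i\cong\cC$ for all large $i$.
\end{proposition}

\begin{proof}
Changing the $k_i$ by amounts that tend to zero preserves the hypothesis. Assume that after such a change they respect composition for index differences less than $d$, and let $\ind p-\ind q=d$. We obtain homeomorphisms $b_i:\partial\cC_i(p,q)\to\partial\cC(p,q)$, and $b_i\circ k_i^{-1}$ tends to the identity of $\partial\cC(p,q)$. By local contractibility, for large $i$ it is joined to the identity by an isotopy whose size tends to zero. Spreading these isotopies over a collar changes $k_i$, by amounts tending to zero, into a homeomorphism that extends $b_i$. This completes the induction.
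\end{proof}

\begin{proposition}\label{prop:simple}
Let $F:\cC'\to\cC$ be a functor between transverse categories with polyhedral morphism spaces. If $F$ is an index-preserving bijection on objects and is simple on every morphism space, then $\cC'\cong\cC$.
\end{proposition}

\begin{proof}
Assume that for index differences less than $d$ we have homeomorphisms $k_i\to F$ which respect composition. Let $F:N'\to N$ be the map on a morphism space with index difference $d$. The induced homeomorphisms $b_i:\partial N'\to\partial N$ converge to $F|_{\partial N'}$. It suffices to show that $F:N'\to N$ is a limit of homeomorphisms, since these can then be corrected to extend the $b_i$ as in the preceding proof.

We have $b_{i+1}\circ b_i^{-1}\to\mathrm{id}$. So local contractibility gives a path of homeomorphisms $b_t$, $0<t\le1$, which stays as close as we like to $F|_{\partial N'}$ and converges to it as $t\to0$. Attach external collars to $N'$ and $N$, and extend $F$ over them by $(x,t)\mapsto(b_t(x),t)$. On the interiors of the enlarged manifolds this is a proper cell-like map. Approximate it by a homeomorphism with error tending to zero at infinity, and extend to the boundary by $b_1$. Finally, identify the enlarged manifolds with $N'$ and $N$ by homeomorphisms close to the collar retractions. The result is a homeomorphism close to $F$.
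\end{proof}

\section{Entrance paths and cancellation}\label{sec:ent}

As in \cite{nanda}, a \textbf{p-category} is a category enriched over posets. Realizing the morphism posets of a p-category $\bA$ gives a topological category $|\bA|$.

\begin{definition}
A p-category $\bA$ is \textbf{free} if its underlying category is the path category of a finite directed graph without cycles, and each composition $\bA(w,y)\times\bA(y,z)\to\bA(w,z)$ is a poset isomorphism onto an upper set.
\end{definition}

In this case $|\bA|$ has unique factorization: an interior point of the simplex $\gamma_0<\dots<\gamma_m$ visits the same objects as $\gamma_0$.

Let $X$ be a finite regular CW complex. The objects of $\Ent[X]$ are its cells. The poset $\Ent[X](x,z)$ consists of the chains $x>\dots>z$ ordered by inclusion, and composition is concatenation. This p-category is free. A point of $|\Ent[X](x,z)|$ is a function $t$ from the cells strictly between $x$ and $z$ to $[0,1]$ whose support is a chain. It visits the intermediate cells at which $t=1$.

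An \textbf{acyclic matching} $\mu$ is a set of disjoint pairs $(x>y)$ with $\dim x=\dim y+1$, admitting no closed path $y_0<x_0>y_1<x_1>\dots>y_0$ through two or more distinct pairs $(x_i>y_i)$. Unmatched cells are \textbf{critical}. The localization $\Loc_\mu[X]$ is the ordinary localization of $\Ent[X]$ at the matched pairs. It carries the least preorder which is compatible with composition and contains the order of $\Ent[X]$; this is the relation generated by the zigzag diagrams of \cite[\S2.2]{nanda}. The \textbf{discrete flow category} $\Flo_\mu[X]$ is its full subcategory on the critical cells.

We first invert a single morphism. The formula which appears is the one used by Jones, Lobb and Sch\"utz \cite{jls} to define handle cancellation in abstract flow categories.

\begin{lemma}\label{lem:cancel}
Let $\bA$ be free, and suppose $\bA(x,y)=\{e\}$ with $e$ unbroken. Then for all objects $w,z$ we have
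\begin{equation}\label{eq:cancel}
\bA[e^{-1}](w,z)=\bA(w,z)\ \cup\ \big(\bA(w,y)\times\bA(x,z)\big),
\end{equation}
where $(a,b)$ stands for $ae^{-1}b$. The two posets are glued along the common upper set on which $a$ visits $x$ or $b$ visits $y$. The same formula holds after realization. The full subcategory $\bA/e$ on the objects other than $x$ and $y$ is free.
\end{lemma}

\begin{proof}
Morphisms of $\bA[e^{-1}]$ are reduced words in the unbroken morphisms and $e^{-1}$. Since $\bA(x,y)=\{e\}$, such a word contains $e^{-1}$ at most once. The word $ae^{-1}b$ is reduced unless $a$ visits $x$ or $b$ visits $y$, and those pairs correspond bijectively to the morphisms of $\bA$ that visit $x$ or $y$. This gives \eqref{eq:cancel} for sets. The overlap is the union of $\bA(w,x)\times\bA(x,z)$ and $\bA(w,y)\times\bA(y,z)$, each of which is an upper set in both pieces. So the two orders glue to a partial order in which every chain lies in one piece. This order is preserved by composition with morphisms of $\bA$ and with $e^{-1}$, so it is the order of the localization. The claim about realizations follows.

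Reduced words between objects of $\bA/e$ factor uniquely at their visits to such objects. A loop $ae^{-1}b$ in $\bA/e$ would give $ba=e$, which is impossible as $e$ is unbroken. For the same reason, for $r\ne x,y$ one of $\bA(x,r)$ and $\bA(r,y)$ is empty; by symmetry, say the first. The morphisms that visit $r$ in the two pieces of \eqref{eq:cancel} then form the upper sets $\bA(w,r)\times\bA(r,z)$ and $\bA(w,r)\times\bA(r,y)\times\bA(x,z)$. Their union is the poset $(\bA/e)(w,r)\times(\bA/e)(r,z)$.
\end{proof}

We call $\bA/e$ the \textbf{cancellation} of $e$. Formula \eqref{eq:cancel} also defines $\cC/e$ for a topological category $\cC$ with unique factorization, and $|\bA/e|=|\bA|/e$.

\begin{proposition}\label{prop:iterate}
The p-category $\Flo_\mu[X]$ is obtained from $\Ent[X]$ by cancelling the pairs of $\mu$ one at a time, in any order. For $c$ critical and $z$ arbitrary, the points of $|\Loc_\mu[X](c,z)|$ are the reduced words in the unbroken morphisms of $|\Ent[X]|$ and the inverses of matched pairs. This space is a quotient of the finitely many products
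\[
|\Ent(c,y_1)|\times|\Ent(x_1,y_2)|\times\dots\times|\Ent(x_k,z)|
\]
taken over sequences of distinct matched pairs $(x_i>y_i)$.
\end{proposition}

\begin{proof}
Suppose some pairs have been cancelled, and let $(x>y)$ be another. A reduced word from $x$ to $y$ which contains inverses has the form $x>\dots>y_1<x_1>\dots>y_k<x_k>\dots>y$. By dimension, each descending stretch is a single step of codimension one. This gives a closed path, contrary to acyclicity. So $(x>y)$ is still the only morphism from $x$ to $y$, and Lemma \ref{lem:cancel} applies. By \eqref{eq:cancel}, discarding objects does not affect later localizations among the remaining ones. This proves the first claim. The others follow from the realized form of \eqref{eq:cancel}, if the pair containing $z$ is inverted last.
\end{proof}

\section{From matchings to flows}\label{sec:smooth}

This section proves the following result. Together with Proposition \ref{prop:complete}, it gives the first half of Theorem \ref{thm:main}.

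\begin{theorem}\label{thm:smooth}
For every acyclic matching $\mu$ on a smooth triangulation $K$ of $M$, there is a standard field $\xi$ on $M$ with $\cC_\xi\cong|\Flo_\mu[K]|$.
\end{theorem}

\subsection{The flow of a triangulation}

We begin with the empty matching. The familiar flow with one zero at each barycenter is only piecewise smooth. We therefore smooth the dual cells and make those the stable manifolds.

\begin{proposition}\label{prop:base}
There is a standard field $\xi$ on $M$ with $\cC_\xi\cong|\Ent[K]|$.
\end{proposition}

\begin{proof}
Identify $|K|$ with $M$ and regard simplices as sets of vertices. The barycentric coordinates $t=(t_v)$ are Lipschitz, and smooth on each closed simplex. Mollify them at scale $\delta$ in finitely many charts and patch with a fixed partition of unity, obtaining smooth functions $g=(g_v)$. As $\delta\to0$, the map $g$ tends to $t$ uniformly and $dg$ stays bounded. Moreover:
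\begin{itemize}
\item[($*$)] as $\delta\to0$ and $m'\to m$, every limit of $dg(m')$ is a convex combination of the differentials $d(t|_\rho)(m)$, where $\rho$ runs over the $n$-simplices containing $m$.
\end{itemize}
Call $\max_{v'}g_{v'}-g_v$ the \emph{gap} of $v$, and put $\eta=1/(2n+2)$. Consider two convex conditions on a vector field $Y$:
\begin{itemize}
\item[(a)] $Y(g_v-g_{v'})=g_v-g_{v'}$ wherever $v$ and $v'$ both have gap less than $\eta$;
\item[(b)] $Yg_v>0$ wherever $v$ has gap zero.
\end{itemize}

\emph{Construction of the field.} Let $m$ lie in the open simplex $\tau$, and choose coordinates $(u,w)$ at $m$ with $\tau=\{w=0\}$. Let $\bar g$ and $\bar t$ be the means of $g_v$ and $t_v$ over $v\in\tau$, and let $y=(g_v-\bar g)_{v\in\tau}$, a vector with sum zero. By ($*$), for small $\delta$ the pair $(y,w)$ is a chart on a neighborhood of $m$ independent of $\delta$. We may assume that only vertices of $\tau$ have gap less than $\eta$ there. In this chart put $Y=(y,-w)$ if $m$ is the barycenter of $\tau$, and $Y=(y,0)$ otherwise. Both fields satisfy (a).

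If $m$ is not the barycenter, then $Yg_v(m')\to t_v(m)-1/\#\tau$ for $v\in\tau$ as $\delta\to0$ and $m'\to m$. This limit is positive when $t_v(m)$ is maximal, so (b) holds near $m$.

Suppose $m$ is the barycenter. For some constant $c>0$ we have $1/\#\tau-\bar t\ge c|w|$ near $m$. On each $n$-simplex at $m$, Taylor's theorem gives $\partial_u\bar t=O(|w|)$ and $-w\cdot\partial_w\bar t=1/\#\tau-\bar t+O(|w|^2)$. A vertex of gap zero has $y_v\ge c|y|$, after decreasing $c$. Hence at a fixed small distance $\varrho$ from $m$, property ($*$) gives
\[
Yg_v=y_v+Y\bar g\ \ge\ c(|y|+|w|)-O(\varrho^2)-o(1)\ \ge\ c'\varrho-O(\varrho^2)-o(1)\qquad(\delta\to0)
\]
with $c'>0$. So (b) holds on a fixed ball about $m$, outside a neighborhood of $m$ that shrinks with $\delta$.

Patch finitely many of these fields and take $\delta$ small. We get a field $\xi$ which satisfies (a) everywhere, equals $(y,-w)$ on a small box $B_\tau=\{|y|,|w|<r\}$ for each simplex $\tau$, and satisfies (b) outside the boxes. In $B_\tau$, the vertices of gap less than $\eta$ are exactly those of $\tau$. The zeros of $\xi$ are the centers $p_\tau$ of the boxes, and $\ind p_\tau=\dim\tau$.

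\emph{Dynamics.} Let $R_\sigma$ be the set on which the vertices of gap zero are exactly those of $\sigma$. By (a), each $R_\sigma$ is invariant, and a gap $d<\eta$ obeys $\dot d=d$. So a forward orbit in $R_\sigma$ eventually stays in the compact part of $R_\sigma$ where all other gaps are at least $\eta$. This part meets no box but $B_\sigma$. By (b) the orbit enters $B_\sigma$, and then it converges to $p_\sigma$. Thus $R_\sigma=W^s(p_\sigma)$. Along a backward orbit, each gap either tends to zero or stays at least $\eta$. The $\alpha$-limit set is therefore a compact invariant subset of some $W^s(p_\tau)$, and so equals $\{p_\tau\}$.

In $B_\tau$ we have $W^u(p_\tau)=\{w=0\}$. The set $R_\sigma$ meets $B_\tau$ only if $\sigma\subset\tau$, and is then cut out by the condition that $y_v$ be maximal exactly for $v\in\sigma$. Hence $\xi$ is standard. For $\sigma\subsetneq\tau$, the unbroken orbits from $p_\tau$ to $p_\sigma$ form an open spherical simplex.

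\emph{The category.} The space $|\Ent[K](\tau,\sigma)|$ is the cone on its broken part, which is a subdivided boundary of a simplex. Assume the isomorphism has been built for smaller index differences. Then $\cC_\xi(p_\tau,p_\sigma)$ is a compact manifold whose boundary is a sphere and whose interior is a Euclidean space. By collaring and the generalized Schoenflies theorem \cite{brown}, it is a ball. The boundary homeomorphism extends by coning.
\end{proof}

\subsection{A normal form for a cancelling pair}

The inductive step sharpens the classical cancellation theorem \cite[Thm 5.4]{milnor}. It says that the formal cancellation of Section \ref{sec:ent} is realized by a flow on the same manifold.

\begin{proposition}\label{prop:cancel}
If $\xi$ is a standard field on $M$ and $\cC_\xi(x,y)=\{e\}$ for zeros $x\neq y$, then there is a standard field on $M$ whose flow category is isomorphic to $\cC_\xi/e$.
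\end{proposition}

The proof occupies this subsection and the next two. Write $\ind y=k$, $\ind x=k+1$ and $n=k+l+1$. By (S2), choose $f$ so that $x$ and $y$ are the only zeros between two regular levels, $L_+$ above and $L_-$ below. Let $\bar e$ be the closed arc $e\cup\{x,y\}$.

The \emph{model} consists of two copies of $\R\times\R^k\times\R^l$, with coordinates $(s,u,v)$ and $(s',u,v)$, glued along $s,s'>0$ by $ss'=1$. It carries the field $(-s,u,-v)$ in the first chart and $(s',u,-v)$ in the second. The origin of the first chart plays the role of $y$, and that of the second plays the role of $x$.

\begin{lemma}\label{lem:normal}
After replacing $\xi$ by a topologically equivalent standard field, a neighborhood of $\bar e$ is isomorphic to a neighborhood of the connecting arc in the model.
\end{lemma}

\begin{proof}
Choose linear charts at $x$ and $y$ in which $e$ is the positive $s'$-axis and the positive $s$-axis. Scale them to contain the sections $s'=\frac12$ and $s=\frac12$ near $e$. Let $H(u,v)$ be the holonomy from the first section to the second. In the model it is $H_0=(4u,v/4)$. It suffices to arrange $H=H_0$ near the origin, and then to multiply $\xi$ by a positive function.

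By transversality, the upper left block of $DH(0)$ is invertible. After linear changes of $u$ and of $v$ in the chart at $y$, we therefore have
\[
DH(0)=H_0\begin{pmatrix}I&0\\C&I\end{pmatrix}\begin{pmatrix}I&B\\0&I\end{pmatrix}.
\]
Scaling $B$ and $C$ to zero gives a path of invertible matrices $A_\lambda$ from $DH(0)$ to $H_0$. Each $A_\lambda$ carries $\R^k\times0$ to a complement of $0\times\R^l$. First make $H$ linear near the origin by a $C^1$-small isotopy. Inside the region where it is linear, continue with $\zeta\mapsto A_{\lambda\beta(|\zeta|)}\zeta$. Here $\beta$ is a cutoff function, equal to $1$ near $0$, for which $|t\beta'(t)|$ is uniformly small. The resulting isotopy of $H$ has arbitrarily small support, and on that support its differentials are arbitrarily close to the path $A_\lambda$.

Realize this isotopy by changing $\xi$ in a thin flow box, keeping $f$ decreasing along orbits \cite[Lem 4.7]{milnor}. By (S5), every unstable manifold meets the first section near the origin with tangent spaces containing planes close to $\R^k\times0$. Likewise every stable manifold meets the second section with tangent spaces containing planes close to $0\times\R^l$. So transversality holds throughout the deformation, and (S3) applies.
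\end{proof}

We now introduce coordinates on the model orbits. Where $v\ne0$ or $s<0$, define an angle $\vt\in[0,3\pi/2)$ as follows. In the first chart it is the angle between $(s,v)$ and $(-1,0)$, and in the second it is $\pi-\arctan(s'|v|)$. Define $\vt'$ in the same way with $(s,v)$ and $(s',u)$ exchanged. Put
\[
(U,V)=\Big(\frac{|v|}{\vt}\,u,\ \frac{\vt}{|v|}\,v\Big),\qquad
(U',V')=\Big(\frac{\vt'}{|u|}\,u,\ \frac{|u|}{\vt'}\,v\Big),\qquad
\kappa=\frac{|u||v|}{\vt\vt'}.
\]
The ratios $|v|/\vt$ and $|u|/\vt'$ extend to smooth positive functions on the domains of $\vt$ and $\vt'$. The displayed quantities are constant along orbits, and $(U,V)$ and $(U',V')$ are charts on the orbit spaces of these two domains. We have $|V|=\vt$ and $|U'|=\vt'$, and on the common domain
\[
U=\kappa U',\qquad V'=\kappa V.
\]
An orbit which passes close enough to $\bar e$ cannot leave the model neighborhood and then return close to $\bar e$ \cite[proof of Thm 5.4]{milnor}. So the flow transports these charts to neighborhoods of the discs
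\begin{align*}
D_+&=L_+\cap(W^s(x)\cup W^s(y))=\{U=0,\ \vt\le\pi\},\\
D_-&=L_-\cap(W^u(x)\cup W^u(y))=\{V'=0,\ \vt'\le\pi\}.
\end{align*}
The boundary of $D_+$ is $L_+\cap W^s(x)$, and that of $D_-$ is $L_-\cap W^u(y)$.

Write $c=\cos\vt$ and $S=\sin\vt/\vt$, and define $c',S'$ similarly. Then
\[
G(U',V,\kappa)=SS'-\kappa cc'
\]
is a smooth function. We claim that when $0<\kappa<1$ and $\min(\vt,\vt')<\pi$, a triple $(U',V,\kappa)$ comes from a model orbit exactly when $G=0$. By symmetry assume $\vt<\pi$. The orbit with entry coordinates $(\kappa U',V)$ passes through $(s,u,v)=(-c,\kappa U'/S,SV)$. It has exit coordinate $U'$ exactly when $\vt'>\pi/2$ and $\tan\vt'=c|u|$. The last equation is $G=0$. A solution of $G=0$ with $\vt'\le\pi/2$ would have $\vt,\vt'<\pi/2$ and $\kappa=SS'/cc'\ge1$. This proves the claim.

\subsection{The new holonomy}

Let $\Gamma\subset L_+\times L_-$ be the set of pairs of endpoints of possibly broken orbits from $L_+$ to $L_-$. Such an orbit is determined by its endpoints, and the broken ones form $\partial(D_+\times D_-)$. For small $\kappa_0>0$ put
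\[
\Omega=\{(U',V,\kappa):\ 0\le\kappa\le\kappa_0,\ G\ge0,\ \vt+\vt'\le2\pi,\ \vt,\vt'\le5\pi/4\}.
\]
The slice $\kappa=0$ of $\Omega$ is $\{\vt,\vt'\le\pi\}$, and $\Omega$ shrinks to this slice as $\kappa_0\to0$. Also,
\begin{equation}\label{eq:side}
\text{at a point of $\Omega$ with $\kappa>0$ and $\vt\ge3\pi/4$, we have $\vt'<\pi$,}
\end{equation}
since otherwise $SS'\le0$ and $cc'>0$. The same holds with $\vt,\vt'$ exchanged. So for $\kappa>0$ the constraints on the angles are never equalities. Define
\[
j:\Omega\to L_+\times L_-,\qquad j(U',V,\kappa)=\big((\kappa U',V),(U',\kappa V)\big).
\]
Every model orbit has $\vt+\vt'<2\pi$, and $\kappa$ tends to zero as an orbit approaches $\bar e$. By the claim above, $j$ therefore identifies $\Omega\cap\{G=0\}$ with a neighborhood of the broken orbits in $\Gamma$.

Choose a smooth $\chi(\kappa)\ge0$ equal to $1$ near $0$ and to $0$ near $\kappa_0$. For $\eps\ge0$, let $\Gamma_\eps$ be obtained from $\Gamma$ by replacing that neighborhood with the image of
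\[
\Omega\cap\{\kappa G=\eps\chi(\kappa)\}.
\]
In particular, $\Gamma_0=\Gamma\cup(D_+\times D_-)$.

\begin{lemma}\label{lem:holonomy}
If $\kappa_0$ is small, then for all small $\eps>0$ the set $\Gamma_\eps$ is the graph of a diffeomorphism $h_\eps:L_+\to L_-$. Moreover, $\xi$ can be changed between $L_+$ and $L_-$ to a field $\xi_\eps$, all of whose orbits in that region run from $L_+$ to $L_-$, with holonomy $h_\eps$.
\end{lemma}

\begin{proof}
For $\kappa>0$, the projection of $\Omega$ to $L_+$ is a submersion with kernel spanned by $Z=\kappa\partial_\kappa-\vt'\partial_{\vt'}$. Direct calculation gives
\[
ZG=G-Sc'-\kappa c\,\vt'\sin\vt',\qquad S'\cdot ZG=G(S'-c')-\kappa c.
\]
At $\kappa=0$ the first formula gives $G+ZG=S(2S'-c')$, which is positive for $\vt\le3\pi/4$ and $\vt'\le\pi$. So $G+ZG>0$ on $\Omega\cap\{\vt\le3\pi/4\}$ when $\kappa_0$ is small. If $\vt\ge3\pi/4$ and $\kappa>0$, then $c<0$, while $S'>0$ and $S'\ge c'$ by \eqref{eq:side}. The second formula then gives $ZG>0$. Thus $G+ZG>0$ on $\Omega\cap\{\kappa>0\}$. By compactness of the support of $\chi'$,
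\[
Z(\kappa G-\eps\chi)=\kappa\,(G+ZG-\eps\chi')>0
\]
on the same set when $\eps$ is small.

The replacement therefore produces a closed manifold which maps to $L_+$ by a local diffeomorphism. The point $U=V=0$ has exactly one preimage, given by $\kappa(1-\kappa)=\eps$, and the other components of $L_+$ are unaffected. So this map is a diffeomorphism. By symmetry so is the map to $L_-$, and the first claim follows.

The proof of \cite[Thm 5.4]{milnor} changes the model field in an arbitrarily small neighborhood of $\bar e$ so that all orbits run from $L_+$ to $L_-$. It does not change the equations $\dot u=u$ and $\dot v=-v$. Let $h$ be the resulting holonomy. Fix a product of balls $O'$ around $D_-$ in the chart $(U',V')$, and then a sufficiently small product of balls $O$ around $D_+$. If the modification and $\kappa_0$ are small, then $h$ and $h_\eps$ agree outside a compact subset of $O$. Each of them maps $O$ into $O'$ by a formula
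\[
(U,V)\longmapsto(e^{T}U,e^{-T}V)
\]
for some smooth function $T$ on $O$. The Jacobian of such a map is a positive multiple of $1+(U\partial_U-V\partial_V)T$. This expression is affine in $T$ and equals $1$ at the origin, so it is positive for both $h$ and $h_\eps$. Interpolating $T$ linearly keeps the image in $O'$ and gives a path of local diffeomorphisms $L_+\to L_-$. These are coverings homotopic to $h$, hence diffeomorphisms. So $h_\eps$ is isotopic to $h$, and it is realized by \cite[Lem 4.7]{milnor}.
\end{proof}

\subsection{Convergence of the moduli spaces}

\begin{proof}[Proof of Proposition \ref{prop:cancel}]
For two zeros on the same side of the region between $L_+$ and $L_-$, the categories $\cC_\xi$, $\cC_\xi/e$ and $\cC_{\xi_\eps}$ have the same morphisms. So let $w$ lie above $L_+$ and $z$ below $L_-$. Let $N$ be the space of pairs consisting of a possibly broken orbit from $w$ to $L_+$ and one from $L_-$ to $z$. By (S4) it is a compact manifold with corners, with a smooth endpoint map $\ev:N\to L_+\times L_-$. Comparing with \eqref{eq:cancel}, we find
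\[
\ev^{-1}(\Gamma_0)=(\cC_\xi/e)(w,z),\qquad\ev^{-1}(\Gamma_\eps)=\cC_{\xi_\eps}(w,z)\quad(\eps>0).
\]

Stratify $\Gamma_0$ by the unbroken part of $\Gamma$ and the open faces of $D_+\times D_-$. Each of these faces is the product of a stable manifold cut with $L_+$ and an unstable manifold cut with $L_-$. So the Morse--Smale condition for $\xi$ says that $\ev$, restricted to any open face of $N$, is transverse to every stratum.

We claim that near a point of a stratum $\Lambda$, the union of the sets $\{\eps\}\times\Gamma_\eps$ is parametrized by a homeomorphism
\[
(\eps,\nu,\zeta)\longmapsto\big(\eps,J(\eps,\nu,\zeta)\big).
\]
Here $\eps\ge0$, the variable $\zeta$ lies in an open subset of $\Lambda$, and $\nu$ lies near the origin of a Euclidean space. Furthermore $J(0,0,\zeta)=\zeta$, and $J$ is smooth in $\zeta$ with $\partial_\zeta J$ continuous in all variables.

On the unbroken part of $\Gamma$ and on the interior of $D_+\times D_-$, this follows from the implicit function theorem, with no variable $\nu$. For the other strata we use the fact that $(G,\kappa)\mapsto(\kappa G,\,G-\kappa)$ is a homeomorphism from the closed quadrant onto $[0,\infty)\times\R$.

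Where $\vt=\pi$ and $\vt'<\pi$, we have $\partial G/\partial\vt\ne0$. So we may take $\nu=G-\kappa$ and $\zeta=(V/|V|,U')$. The case $\vt'=\pi$, $\vt<\pi$ is symmetric.

Near $\vt=\vt'=\pi$, use $a=-S/c$ and $a'=-S'/c'$ as coordinates in place of the angles. Then $G=cc'(aa'-\kappa)$, and $\Omega$ is given by $a,a'\ge0$ and $0\le\kappa\le aa'$. On $\Omega$ we have
\[
(\partial_a+\partial_{a'})G=cc'(a+a')+O(aa'),
\]
so $G$ increases strictly from $0$ along each line on which $a-a'$ and $\kappa$ are constant. Hence $(a-a',G,\kappa)$ are topological coordinates. We take $\nu=(a-a',G-\kappa)$ and $\zeta=(V/|V|,U'/|U'|)$. This proves the claim.

Now solve $\ev=J(\eps,\nu,\zeta)$ near a solution with $\eps=0$. Treat $\eps$, $\nu$ and the corner coordinates of $N$ as continuous parameters. By transversality, the derivative in the remaining variables is onto. So the solutions are locally the product of the parameter space with a Euclidean space. Three conclusions follow.

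First, $\cC_\xi/e$ is transverse. Second, for small $\eps>0$ the map $\ev$ is transverse on each open face of $N$ to the manifolds $J(\eps,\nu,\cdot)\subset\Gamma_\eps$, and hence to $\Gamma_\eps$. By compactness, $\xi_\eps$ is standard for small $\eps>0$. Third, the union of the spaces $\{\eps\}\times\ev^{-1}(\Gamma_\eps)$ maps to a small interval $[0,\eps_0)$ by a proper topological submersion whose fibers are manifolds with boundary. Such a map is a fiber bundle \cite[\S6]{siebenmannS}.

Trivializing these bundles gives homeomorphisms $\cC_{\xi_\eps}(w,z)\to(\cC_\xi/e)(w,z)$ which move points of $N$ by amounts tending to zero with $\eps$. In all these categories, composition is the restriction of the same continuous concatenation maps on the spaces $N$. Proposition \ref{prop:rigid} therefore gives $\cC_{\xi_\eps}\cong\cC_\xi/e$ for some $\eps>0$.
\end{proof}

Theorem \ref{thm:smooth} now follows by starting from Proposition \ref{prop:base} and applying Proposition \ref{prop:cancel} once for each matched pair, as Proposition \ref{prop:iterate} permits.

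\begin{proof}[Proof of Corollary \ref{cor:trans}]
Embed $K$ as a subcomplex of the boundary of a simplex, which is a smooth triangulation of a sphere. The matching $\mu$ remains acyclic there, and a zigzag that starts in $K$ stays in $K$. By Theorem \ref{thm:smooth}, $|\Flo_\mu[K]|$ is a full subcategory of a transverse category, and no morphism leaves it. It is therefore transverse.
\end{proof}

\section{From flows to matchings}\label{sec:discrete}

Let $\bC$ be a free p-category. Its \textbf{arrow poset} $T$ is the set of all its morphisms, identities included, ordered as follows. For $\delta:p\to q$, we have $\delta\preceq\gamma$ if $\gamma$ visits $p$ and $q$ and $\delta\le\gamma[p,q]$. Write $T_p$ for the subposet of morphisms with source $p$, and $T^p$ for those with target $p$. For $\delta\in T_p$, cutting at $p$ gives an isomorphism
\begin{equation}\label{eq:product}
T_{\succeq\delta}\ \cong\ T^p\times(T_p)_{\succeq\delta}.
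\end{equation}

\begin{definition}
A \textbf{cellular model} of $M$ is a free p-category $\bC$ with indices such that $|\bC|$ is transverse, $|T|$ is PL homeomorphic to a smooth triangulation of $M$, and $\dim|T_p|=\ind p$ for each $p$. A finite regular CW complex is \textbf{compatible} with $M$ if its barycentric subdivision is PL homeomorphic to a smooth triangulation of $M$.
\end{definition}

Any two smooth triangulations of $M$ are PL homeomorphic \cite{munkres}, so the choice of one is immaterial. The second half of Theorem \ref{thm:main} follows from (S1), Proposition \ref{prop:model} below, and the next result.

\begin{theorem}\label{thm:discrete}
Let $\bC$ be a cellular model of $M$ and let $X$ be compatible with $M$. For all sufficiently large $r$ there is an acyclic matching $\mu$ on $\sd^rX$ with $|\Flo_\mu[\sd^rX]|\cong|\bC|$.
\end{theorem}

\subsection{Cellular models of smooth flows}

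\begin{proposition}\label{prop:model}
For every standard field $\xi$ on $M$ there is a cellular model $\bC$ of $M$ with $|\bC|\cong\cC_\xi$.
\end{proposition}

\begin{proof}
Let $N$ be one of the spaces in (S4), with nonempty boundary. Near $\partial N$ put $\theta=e^{-D}$, where $D$ is the duration. At an end which is a zero of $\xi$, duration is measured from or to a small sphere about that zero. By (S4), $\theta$ is locally a positive smooth multiple of the product of the corner coordinates. Hence a vector field pointing strictly inward along all faces increases $\theta$ on $\{0<\theta\le\eps\}$ for small $\eps$. Its flow gives a homeomorphism
\[
\partial N\times[0,1]\longrightarrow\{\theta\le\eps\}
\]
which is a smooth embedding on the product of each face with $[0,1]$. The rest of $N$ is a smooth manifold $N_\eps$ with boundary $\{\theta=\eps\}$.

By induction on dimension, we give each $N\ne\cC_\xi(\top,\bot)$ a piecewise smooth PL structure for which the compositions are PL. The boundary already has one, as a union of products. Carry it along the collar to a smooth triangulation of $\partial N_\eps$, and extend over $N_\eps$ by \cite[Thm 10.6]{munkres}. If $\partial N$ is empty, take any smooth triangulation.

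For $N=\cC_\xi(p,\bot)$, the manifold $N_\eps$ is the image under the flow of a round disc in $W^u(p)$. So $\cC_\xi(p,\bot)$ is a PL ball, and similarly so is $\cC_\xi(\top,p)$. For $N=\cC_\xi(\top,\bot)$ we have $\partial N_\eps\cong M$. So the polyhedron
\[
\partial\cC_\xi(\top,\bot)=\bigcup_p\ \cC_\xi(\top,p)\times\cC_\xi(p,\bot)
\]
is PL homeomorphic to a smooth triangulation of $M$.

Next we choose regular CW structures, with PL balls as closed cells, in which the boundary cells are the products of previously chosen cells. Give each ball $\cC_\xi(p,\bot)$ and $\cC_\xi(\top,p)$ a single interior cell. In $\cC_\xi(p,q)$, use the products of the boundary cells with the collar interval, together with a triangulation of $N_\eps$ which subdivides the inner copy of the boundary cells.

Let $\bC(p,q)$ be the set of cells of $\cC_\xi(p,q)$, with $\gamma\le\gamma'$ when $\gamma'$ is a face of $\gamma$. Products of cells make $\bC$ a free p-category. An isomorphism $|\bC|\cong\cC_\xi$ which takes each $|\bC(p,q)_{\ge\gamma}|$ to the closed cell $\gamma$ is built inductively. On broken cells it is dictated by composition, and it extends over unbroken cells by coning.

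The closed cells of $\partial\cC_\xi(\top,\bot)$ are the products $\cC_\xi(\top,p)\times\bar\gamma\times\cC_\xi(q,\bot)$, one for each morphism $\gamma:p\to q$ of $\bC$. Its face poset is thus $T^{\rm op}$, and so it is PL homeomorphic to $|T|$. In the same way $T_p^{\rm op}$ is the face poset of $\cC_\xi(p,\bot)$, which has dimension $\ind p$.
\end{proof}

\subsection{The matching and the comparison functor}

Fix a cellular model $\bC$ for the rest of this section. The order complex of $T$ is a closed combinatorial manifold, so the links of its simplices are PL spheres. In particular each $|T_{\prec\gamma}|$ and $|T_{\succ\gamma}|$ is a PL sphere, and the balls $|T_{\preceq\gamma}|$ are the closed cells of a regular CW structure on $|T|$. Let $W_p$ be the union of the open cells indexed by $T_p$, and let $X_p$ be its closure. The set $W_p$ is open in $X_p$, and it plays the role of the unstable manifold of $p$.

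Let $K$ be a simplicial subdivision of the order complex of $T$. Each open simplex $\sigma$ of $K$ lies in a unique open cell, its \textbf{carrier} $\car\sigma\in T$. Let $\pi\sigma$ be the source of $\car\sigma$, and let $P_p=\pi^{-1}(p)$ be the set of simplices in $W_p$. Order the objects of $\bC$ by $p\ge q$ when $\bC(p,q)\ne\varnothing$. Then $\car$ and $\pi$ are monotone.

The use of shellable subdivisions in the next proof follows Benedetti \cite{benedetti}.

\begin{lemma}\label{lem:matching}
Each $W_p$ is a PL manifold without boundary, of dimension $\ind p$. For all large $r$, the complex $\sd^rX$ is isomorphic to a subdivision $K$ of $|T|$ with the following property. For each $p$ there is a top-dimensional simplex $c_p$ of $W_p$ such that $X_p$, with the open simplex $c_p$ removed, collapses simplicially onto $X_p\setminus W_p$.
\end{lemma}

\begin{proof}
The set $W_p$ is covered by the open stars in $X_p$ of the vertices $\gamma\in T_p$, whose links are $|T_{\prec\gamma}|*|(T_p)_{\succ\gamma}|$. If $\alpha$ is maximal in $T^p$, then $(T_p)_{\succ\gamma}\cong T_{\succ\alpha\gamma}$ by \eqref{eq:product}. So these links are PL spheres. All the open stars meet that of $1_p$, which has dimension $\dim|T_p|=\ind p$. This proves the first claim.

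In the barycentric subdivision of the order complex, $X_p$ is the union of the derived neighborhoods $B_p$ of $|T_p|$ and $N_p$ of $X_p\setminus W_p$. Now $|T_p|$ is a cone with apex $1_p$, and $B_p$ is its regular neighborhood in $W_p$. So $B_p$ is a PL ball, and $B_p\cap N_p=\partial B_p$. Also, $N_p$ collapses simplicially onto $X_p\setminus W_p$. For these facts see \cite{hudson}.

Any subdivision of a complex is refined by some iterated derived subdivision of that complex \cite[Ch.~1]{zeeman}. Hence some $\sd^rX$ is isomorphic to a subdivision of $\sd|T|$. We use two theorems of Adiprasito and Benedetti. A simplicial collapse persists in any subdivision after one further barycentric subdivision \cite{abcollapse}. Every PL ball becomes shellable after finitely many barycentric subdivisions \cite{abshell}, and it remains so after further ones. So for all large $r$, each $N_p$ collapses onto $X_p\setminus W_p$ and each $B_p$ is shellable. Finally, a shellable ball minus an open facet collapses onto its boundary \cite[Thm 4.1]{benedettiB}.
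\end{proof}

Fix such a $K$. The collapses give an acyclic matching $\mu_p$ on each $P_p$, whose only unmatched simplex is $c_p$. Their union $\mu$ is acyclic, because $\pi$ is constant on matched pairs and cannot increase along a descent.

For $\sigma>\tau$ in $K$, put
\[
F(\sigma>\tau)=(\car\sigma)[\pi\sigma,\pi\tau]\in\bC(\pi\sigma,\pi\tau).
\]
This makes sense because $\car\tau\preceq\car\sigma$. Extend $F$ multiplicatively to a functor $\Ent[K]\to\bC$ which is $\pi$ on objects. The relation $\car\tau\preceq\car\sigma$ also gives $F(\sigma>\tau>\rho)\le F(\sigma>\rho)$, so $F$ reverses the order on morphisms. It sends matched pairs to identities. It therefore extends, still reversing order, to the localization at any part of $\mu$. In particular we obtain a continuous functor
\[
F:|\Flo_\mu[K]|\longrightarrow|\bC|,\qquad c_p\longmapsto p.
\]

\subsection{Contractibility of the fibers}

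We show in three steps that this functor is simple on morphism spaces. Fix an object $p$ and write $c=c_p$. In the first two steps, $z$ is a simplex with $q=\pi z<p$. The first step does not involve the matching.

\begin{proposition}\label{prop:chains}
Let $E(z)$ be the poset of chains $\sigma_1>\dots>\sigma_k>z$ with $\sigma_1\in P_p$, ordered by inclusion. Then $F:E(z)\to\bC(p,q)$ is simple.
\end{proposition}

\begin{proof}
\emph{Removing the subdivision.} We first show that $\car:K_{\ge z}\to T_{\succeq\car z}$ is simple. Consider its sections $\tau_0<\dots<\tau_m$ over $\gamma_0\prec\dots\prec\gamma_m$, and put $\tau_{-1}=z$. Apply Theorem A to the map that forgets $\tau_m$. The sections whose first $m$ entries dominate given $\tau_0,\dots,\tau_{m-1}$ deformation retract, by lowering those entries, onto
\[
\{\tau\ge\tau_{m-1}:\car\tau=\gamma_m\}.
\]
This poset is homotopy equivalent to the union of its open simplices. That union is the interior of a contractible manifold with boundary, namely the open star of $\tau_{m-1}$ in the closed cell $\gamma_m$. By induction on $m$, the poset of sections is contractible, and Lemma \ref{lem:sections} applies.

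The projection $T_{\succeq\car z}\to T^q$ in \eqref{eq:product} is simple, because the other factor has a least element. Write $\Ch_p$ for the chains whose top element lies over $p$. By Lemma \ref{lem:sections}, the map $\Ch_p(K_{\ge z})\to\Ch_p(T^q)$ is simple. Its domain is $E(z)\times\{0<1\}$, where the second factor records whether $z$ belongs to the chain.

For $a\in\Ch_p(T^q)$, let $I(a)$ be the set of sources of its elements, with $q$ omitted. For $r\in I(a)$, let $a^r$ be the part of $a$ with source $r$, and let $r^+$ be the next object below $r$ in $I(a)\cup\{q\}$. Put
\[
F'(a)=\prod_{r\in I(a)}(\min a^r)[r,r^+].
\]
The composite $E(z)\times\{0<1\}\to\Ch_p(T^q)\to\bC(p,q)$ is $F$ applied to the first factor. So it suffices to show that $F'$ is simple.

\emph{Fixing the visited objects.} Consider the pairs $(\gamma,I)$, where $\gamma\in\bC(p,q)$ and $I$ is a set of objects visited by $\gamma$ that contains $p$ but not $q$. Order them by decreasing $\gamma$ and increasing $I$. The projection $(\gamma,I)\mapsto\gamma$ is simple, since each poset of sections has the least element given by $I=\{p\}$. It remains to treat the monotone map $a\mapsto(F'(a),I(a))$. Fix a chain $(\gamma_0,I_0)<\dots<(\gamma_m,I_m)$, and let $\mathcal S$ be the poset of sections $a_0\subset\dots\subset a_m$ over it.

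For $r\in I_m$, let $j(r)$ be the least $j$ with $r\in I_j$. Working upward from $q$, define elements of $T^q$ by
\[
\alpha_q=1_q,\qquad\alpha_{r,j}=\gamma_j[r,r']\,\alpha_{r'}\quad(j\ge j(r)),\qquad\alpha_r=\alpha_{r,j(r)},
\]
where $r'$ is the next object below $r$ in $I_j\cup\{q\}$. They have two properties.

(i) They form a chain, decreasing as $j$ grows with $r$ fixed, and decreasing as $r$ descends. Indeed, any objects of $I_{j+1}$ between $r$ and $r'$ first appear at stage $j+1$. Hence $\alpha_{r,j+1}=\gamma_{j+1}[r,r']\,\alpha_{r'}\le\alpha_{r,j}$. Also $\alpha_{r,m}\succeq\alpha_{r'}$ when $r'$ is next below $r$ in $I_m$.

(ii) Every section satisfies $\min a_j^r\succeq\alpha_{r,j}$. Indeed, $\min a^r_j$ begins with $\gamma_j[r,r']$. If $r'\ne q$, then $a_j$ contains $a^{r'}_{j(r')}$. So the rest of $\min a_j^r$ dominates $\min a^{r'}_{j(r')}$, which dominates $\alpha_{r'}$ by induction.

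By (i), the sets $a^*_j=\{\alpha_{r,i}:r\in I_j,\ j(r)\le i\le j\}$ form a section $a^*$.

\emph{Contracting $\mathcal S$ to $a^*$.} For $r\in I_m$ and $j(r)\le i\le m$, we define self-maps $\Phi_{r,i}$ and $\Psi_{r,i}$ of $\mathcal S$. Both keep the parts with source above $r$, and both replace the parts with source below $r$ by those of $a^*$. Both keep $a_j^r$ for $j<i$. For $j\ge i$, they replace $a^r_j$ by
\[
a_i^r\cup\{\alpha_{r,i},\dots,\alpha_{r,j}\}\qquad\text{and}\qquad a^r_{i-1}\cup\{\alpha_{r,i},\dots,\alpha_{r,j}\}
\]
respectively, where $a^r_{j(r)-1}=\varnothing$. By (i) and (ii), the results are nested chains. Every altered part with source $s\in I_j$ has least element $\alpha_{s,j}$, so the values of $F'$ and $I$ are unchanged. The maps are monotone, and
\[
\Psi_{r,i}\ \le\ \Phi_{r,i}\ \ge\ \Psi_{r,i+1}.
\]
For $i=m$, the last term is to be read as $\Psi_{r',j(r')}$, with $r'$ next below $r$ in $I_m$. If $r$ is lowest in $I_m$, it is to be read as the map which deletes $1_q$, and that map lies below the identity. This zigzag joins the identity of $\mathcal S$ to the constant map $\Psi_{p,0}$.
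\end{proof}

The second step inverts the pairs in $W_p$.

\begin{proposition}\label{prop:source}
The map $F:|\Loc_{\mu_p}[K](c,z)|\to|\bC(p,q)|$ is simple.
\end{proposition}

\begin{proof}
Everything here takes place in the subcomplex $X_p$. List the pairs $(x_i>y_i)$ of $\mu_p$ in the order of the collapse. Then $U_i=\{c,x_1,y_1,\dots,x_i,y_i\}$ is an upper set of simplices of $X_p$. Let $A_i(w)$ be the realized space of morphisms from $c$ to $w$ after inverting the first $i$ pairs.

For a simplex $w\notin U_i$, let $Q_i(w)$ be the polyhedron of functions $(X_p)_{>w}\to[0,1]$ whose support is a chain and whose values on $U_i$ sum to $1$. Suppose that $t:(X_p)_{>w}\to[0,1]$ is supported on a chain and equals $1$ somewhere on $U_i$. Define $b(t)\in Q_i(w)$ by
\[
b(t)_\tau=t_\tau\prod_{\rho\in U_i,\ w<\rho<\tau}(1-t_\rho)\quad(\tau\in U_i),\qquad b(t)_\tau=t_\tau\quad(\tau\notin U_i).
\]
Let $\sigma$ be the least simplex of $U_i$ with $t_\sigma=1$. The restriction of $t$ below $\sigma$ is a point of $|\Ent(\sigma,w)|$ that does not visit $U_i$ again. Call it the \emph{tail} of $t$. The function $b(t)$ depends only on the tail. It gives a bijection from tails to $Q_i(w)$, whose inverse divides each nonzero value at $\tau\in U_i$ by the sum of the values on simplices $\ge\tau$.

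A word in $A_i(w)$ never returns to $U_i$ after leaving it. So it is uniquely a point of some $A_i(\sigma)$ with $\sigma\in U_i$, followed by a tail. Taking tails therefore defines a map $A_i(w)\to Q_i(w)$. It is continuous and semialgebraic, because on each product in Proposition \ref{prop:iterate} it is $b$ applied to the last factor, with value $1$ assigned to the source of that factor. Its point inverses are the spaces $A_i(\sigma)$ for $\sigma\in U_i$.

We show by induction on $i$ that these spaces are contractible, so that $A_i(w)\to Q_i(w)$ is simple. For $i=0$ the only one is a point. Assume the claim for $i$, and write $(x>y)$ for the next pair. The simplices of $X_p$ above $y$ are $x$ and those of $(U_i)_{>y}$. Shrinking the value at $x$ to zero deformation retracts $Q_i(y)$ onto $|(U_i)_{>y}|$. This is the barycentrically subdivided link of $y$ in $X_p$, minus the open star of one vertex. The link is a PL sphere by Lemma \ref{lem:matching}, so $Q_i(y)$ is contractible. Hence so is $A_i(y)$. By \eqref{eq:cancel} we have $A_{i+1}(x)\cong A_{i+1}(y)=A_i(y)$, and $A_{i+1}(\sigma)=A_i(\sigma)$ for $\sigma\in U_i$. This completes the induction.

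Take the last $i$, for which $U_i=P_p$. The space $|E(z)|$ consists of the functions on $(X_p)_{>z}$ that are supported on a chain and equal $1$ somewhere on $P_p$. So we have maps
\[
A_i(z)\longrightarrow Q_i(z)\stackrel{b}{\longleftarrow}|E(z)|.
\]
The second map is also simple: its point inverses are contracted by shrinking to zero the values above the start of the tail. On both sides $F$ depends only on the tail, since it sends morphisms within $P_p$ to $1_p$. So both versions of $F$ factor through one continuous semialgebraic map $Q_i(z)\to|\bC(p,q)|$. The three preimages of any point of $|\bC(p,q)|$ are then homotopy equivalent. They are contractible by Proposition \ref{prop:chains}.
\end{proof}

The third step cancels the remaining pairs.

\begin{proposition}\label{prop:fibers}
The functor $F:|\Flo_\mu[K]|\to|\bC|$ is simple on every morphism space.
\end{proposition}

\begin{proof}
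Cancel the pairs of $\mu_p$ first, and then the others one at a time. We claim that for each resulting p-category $\bA$ and each of its objects $z$, the map $|\bA(c,z)|\to|\bC(p,\pi z)|$ is simple. If $z=c$, both spaces are points. If $\pi z\not\le p$, both are empty. So Proposition \ref{prop:source} gives the claim at the first stage.

Assume the claim for $\bA$, and cancel a pair $e=(x>y)$ with $\pi x=\pi y=r$. Let $z\ne x,y$, and use a subscript to denote the preimage of a point under $F$. If $\gamma\in|\bC(p,\pi z)|$ does not visit $r$, its preimage does not change. Otherwise $\gamma=\alpha\beta$ for unique $\alpha:p\to r$ and $\beta:r\to\pi z$. By \eqref{eq:cancel}, the new preimage is obtained from $|\bA(c,z)|_\gamma$ by attaching $|\bA(c,y)|_\alpha\times|\bA(x,z)|_\beta$ along
\[
\big(|\bA(c,x)|_\alpha\times|\bA(x,z)|_\beta\big)\ \cup\ \big(|\bA(c,y)|_\alpha\times|\bA(y,z)|_\beta\big),
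\]
where both inclusions are given by composition with $e$. By the inductive hypothesis, $|\bA(c,x)|_\alpha\subset|\bA(c,y)|_\alpha$ is an inclusion of contractible polyhedra, and hence a strong deformation retract. Therefore the displayed union is a strong deformation retract of the attached product. The new preimage thus deformation retracts onto the old one, and is contractible.
\end{proof}

The category $|\Flo_\mu[K]|$ is transverse by Corollary \ref{cor:trans}, and $|\bC|$ is transverse by definition. The functor $F$ is a bijection on objects, and $\dim c_p=\ind p$. Propositions \ref{prop:fibers} and \ref{prop:simple} now give $|\Flo_\mu[K]|\cong|\bC|$. This proves Theorem \ref{thm:discrete}, and with it Theorem \ref{thm:main}.

\section{Two calculations}\label{sec:calc}

\subsection{A Kirby diagram from a matching}

Suppose that an acyclic matching on a smoothly triangulated closed $4$-manifold $M$ has one critical vertex $v$, critical triangles $c_1,\dots,c_m$, one critical $4$-simplex $t$, and no other critical cells. Let $\xi$ be a field given by Theorem \ref{thm:smooth}. The unstable manifolds of the $c_i$ meet a small $3$-sphere about $v$ in the attaching link of a handle decomposition of $M$. Every other point of this sphere lies on an orbit from $t$. In the linear chart at $c_i$, the orbits broken at $c_i$ correspond to the normal directions along the $i$-th component. Hence $|\Flo_\mu(t,v)|$ is homeomorphic to the exterior of the link. The compositions
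\[
S^1\times S^1\cong|\Flo_\mu(t,c_i)|\times|\Flo_\mu(c_i,v)|\longrightarrow|\Flo_\mu(t,v)|
\]
parametrize its boundary tori, with the first circle a meridian and the second a framing curve. So the finite posets of the discrete flow category determine a Kirby diagram of $M$, up to mirror image.

\subsection{The necessity of a PL hypothesis}

By the double suspension theorem \cite{cannon}, the double suspension of a triangulated Poincar\'e homology sphere is a triangulation of $S^5$. Attaching two $6$-cells to it gives a regular CW decomposition $X$ of $S^6$. Let $x$ be one of the $6$-cells, and let $y$ be an edge of the suspension circle. The cells strictly between $x$ and $y$ form the face poset of the link of $y$. So $|\Ent[X](x,y)|$ is the cone on the Poincar\'e sphere, which is not a manifold. Thus Corollary \ref{cor:trans} and Theorem \ref{thm:main}(1) fail for arbitrary regular CW complexes, even with the empty matching.

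\section{The general theorem and an application}\label{sec:general}

Compatibility with the PL structure of $M$ excludes the preceding example, and it is all that is needed.

\begin{theorem}\label{thm:general}
Let $M$ be a closed smooth manifold, and let $\cC$ be a topological category with indexed objects. The following are equivalent.
\begin{enumerate}
\item $\cC\cong\cC_\xi$ for some Morse--Smale gradient $\xi$ on $M$.
\item $\cC\cong|\Flo_\mu[X]|$ for some acyclic matching $\mu$ on some regular CW complex $X$ compatible with $M$.
\item For every $X$ compatible with $M$ and all sufficiently large $r$, there is an acyclic matching $\mu$ on $\sd^rX$ with $\cC\cong|\Flo_\mu[\sd^rX]|$.
\end{enumerate}
When these hold, $\cC$ determines $\xi$ up to topological equivalence.
\end{theorem}

\begin{proof}
That (1) implies (3) follows from (S1), Proposition \ref{prop:model} and Theorem \ref{thm:discrete}. Clearly (3) implies (2). The last assertion is Proposition \ref{prop:complete}.

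Assume (2). We check that $\Ent[X]$ is a cellular model of $M$. For cells $x>z$, the open interval between them is the link of a simplex in the combinatorial manifold $\sd X$. It is therefore a PL sphere, of dimension $\dim x-\dim z-2$. The space $|\Ent[X](x,z)|$ is the cone on this sphere, so $|\Ent[X]|$ is transverse. The arrow poset of $\Ent[X]$ is the poset of all chains of cells, so $|T|=\sd^2X$. Finally, $|T_x|$ is a cone on the boundary of $x$ and has dimension $\dim x$.

Apply Theorem \ref{thm:discrete} to this model and a smooth triangulation of $M$, and then apply Theorem \ref{thm:smooth}. This gives a standard field on $M$ with flow category $|\Ent[X]|$. Cancelling the pairs of $\mu$ by Propositions \ref{prop:iterate} and \ref{prop:cancel} gives (1).
\end{proof}

\subsection{Application: gradient flows depend only on the PL structure}

Condition (2) of Theorem \ref{thm:general} refers only to the PL homeomorphism type of $M$.

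\begin{proof}[Proof of Corollary \ref{cor:pl}]
If $M$ and $M'$ are PL homeomorphic, then the same complexes are compatible with both. By Theorem \ref{thm:general}, the flow category of any Morse--Smale gradient on $M$ is that of a Morse--Smale gradient on $M'$. The two fields are topologically equivalent by Proposition \ref{prop:complete}.
\end{proof}

Keeping only the objects and their indices, Theorem \ref{thm:general} says that the discrete Morse vectors of the complexes compatible with $M$ are exactly the Morse vectors of smooth functions on $M$. This extends the equivalence of \cite{benedetti} to all dimensions. Keeping the morphisms as well, it says that the acyclic matchings on the iterated barycentric subdivisions of one smooth triangulation list all topological types of Morse--Smale gradient flows on $M$, and nothing else. Two entries of the list give the same type exactly when their realized discrete flow categories are isomorphic.

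\end{document}
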